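# High-order asymptotic-preserving IMEX schemes for linear transport: stability and accuracy uniform in the Knudsen number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study micro–macro implicit–explicit (IMEX) schemes for linear transport in the diffusive scaling. We prove energy stability of IMEX Runge–Kutta schemes of any order, uniformly in the Knudsen number $\varepsilon$ and unconditionally in the diffusive regime. This answers a question of Peng, Cheng, Qiu and Li. We also prove uniform stability of IMEX multistep schemes, and construct schemes of every order that need no step restriction in the diffusive regime and only a hyperbolic CFL condition elsewhere. The main result is that, with a simple start-up, multistep schemes of order $p$ have temporal error $O((\Delta t/t)^p)$ uniformly for $0<\varepsilon\le1$. The data need not be well prepared, and the initial layer need not be resolved.

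## 1. Introduction

Consider
$$
\partial_tf+\varepsilon^{-1}v\cdot\nabla f+\varepsilon^{-2}\mathsf S(x)(f-\langle f\rangle)+\sigma_a(x)f=0,\qquad x\in\mathbb T^d,\qquad f(0)=f_0. \tag{1.1}
$$
Here $\langle\cdot\rangle$ is integration against a continuous or discrete probability measure on $\{|v|\le1\}$ with $\langle v\rangle=0$. The operators $\mathsf S(x)\ge\sigma_m>0$ are self-adjoint and uniformly bounded on mean-zero functions of $v$, and $0\le\sigma_a\in L^\infty$. Isotropic scattering is the case $\mathsf S=\sigma_s(x)$.

High-order asymptotic-preserving (AP) schemes are meant to keep their stability and their order for every $\varepsilon$, including the intermediate range between transport and diffusion.

**Previous results.**

- Liu and Mieussens [12] and Jang, Li, Qiu and Xiong [10] proved uniform stability and error estimates for schemes of first order in time.
- Peng, Cheng, Qiu and Li [17] proved unconditional stability in the diffusive regime for the first-order member of their IMEX-LDG family [16]. They left higher temporal order open. Peng and Li [18] treated a Schur-complement variant.
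- Matsuda and Li [15] recently studied IMEX-BDF versions. Their energy analysis also covers first order. Orders two and three are examined by Fourier analysis, which requires constant coefficients and uniform meshes.
- Gjesteland et al. [6] proved stability and the AP property for fully implicit space-time schemes. Anandan, Boutin and Crouseilles [2] constructed high-order IMEX schemes with the correct limit $\varepsilon\to0$ for general data.
- Uniform high-order accuracy is known in the *hyperbolic* scaling, by work of Hu and Shu [8, 9] and Ma, Huang and Yong [14]. The theorem of [8] covers orders up to four under $\Delta t\lesssim h^2$. It assumes well-prepared data or a start after the initial layer.

**New results.**

1. Theorem 1 gives a decreasing energy for IMEX Runge–Kutta schemes of any order, with rough coefficients and in any dimension.
2. Theorem 2 gives uniform stability for multistep schemes, including IMEX-BDF1–6. In the diffusive regime it also gives full temporal order for arbitrary $L^2$ data.
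3. Theorem 3 gives the fully discrete bound
$$
\|U^n-f(t_n)\|_{L^2}\le C\big((\Delta t/t_n)^p+h^{k+1}+\varepsilon^{1/2}h^{k+1/2}\big)
$$
for smooth coefficients and all data smooth in $x$, with $C$ independent of $\varepsilon\in(0,1]$.

To my knowledge, no uniform error bound of full order $p\ge2$ was known for these schemes, even for well-prepared data.

The proofs use several known ideas: a hypocoercive cross term [5], the perturbative view of IMEX methods for parabolic problems [1], contour integrals and start-up corrections from convolution quadrature [11, 13], and a square-integral resolvent criterion [7, 19].

## 2. Schemes and results

### 2.1 Space discretization

Write $f=\rho+w$ with $\rho=\langle f\rangle$, so that $w=\varepsilon g$ in the notation of [17]. Let $H_0$ be the discontinuous $Q^k$ space on a quasi-uniform tensor mesh of size $h$, with $L^2$ projection $\pi$. Let $H_1$ be the space of mean-zero $L^2$ functions of $v$ with values in $H_0$. We work in the complex space $H=H_0\oplus H_1$, with $L^2$ norm $\|\cdot\|$, and write $U=(\rho,w)$.

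In one dimension define
$$
(\partial^\pm u,\psi)=-\sum_I\int_Iu\bar\psi'-\sum_{\rm nodes}u^\pm(\bar\psi^+-\bar\psi^-).
$$
Let $\partial_i^\pm$ be this operator acting in $x_i$. Then $(\partial_i^+)^*=-\partial_i^-$. The quadratic form of $\mathcal J_i=\partial_i^--\partial_i^+\ge0$ is the squared norm of the jumps in direction $i$. Let $\partial_i^{\rm up}$ be $\partial_i^-$ for $v_i\ge0$ and $\partial_i^+$ otherwise. Set
$$
B\rho=\frac{\varepsilon}{\sigma_m}\sum_iv_i\partial_i^+\rho,\quad
Tw=\frac{\varepsilon}{\sigma_m}(I-\langle\cdot\rangle)\sum_iv_i\partial_i^{\rm up}w,\quad
S=\frac{\pi\mathsf S}{\sigma_m},\quad A=\frac{\varepsilon^2\pi\sigma_a}{\sigma_m}.
$$
With time measured in units of $\varepsilon^2/\sigma_m$, the semidiscrete equation is $U'+NU=0$, where
$$
NU=\big(A\rho-B^*w,\ B\rho+(S+T+A)w\big). \tag{2.1}
$$
The time step becomes $\kappa=\sigma_m\Delta t/\varepsilon^2$. By the inverse inequalities,
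$$
\begin{gathered}
S=S^*\ge I,\qquad A=A^*\ge0,\qquad \operatorname{Re}(Tw,w)\ge0,\\
\|B\|,\|T\|\le\lambda,\qquad \|A\|\le\min(\lambda,\lambda^2),
\end{gathered}\tag{H}
$$
with $\lambda=C_*\varepsilon/(\sigma_mh)$. The constant $C_*\ge1$ depends only on $k$, $d$, the mesh ratio and a bound for $\|\sigma_a\|_\infty h(\varepsilon+\sigma_mh)$.

Theorems 1 and 2 use only (2.1) and (H). They therefore hold for any discretization by bounded operators with this structure.

Put $J=(S+\lambda^2)^{-1}B$ and $D=\operatorname{diag}(B^*J+A,\,S)$. We measure dissipation by
$$
|U|^2=(DU,U)=|\rho|^2+|w|^2,\qquad \mathcal D(U)=|U|^2+\operatorname{Re}(Tw,w).
$$

### 2.2 Splitting and step conditions

For $\beta,\omega\in[0,1]$, let $\Omega=\omega B^*S^{-1}B$, extended by zero on $H_1$. The explicit and implicit parts are
$$
YU=(-\beta B^*w-\Omega\rho,\ Tw),\qquad X=N-Y.
$$
The choice $\beta=1$ is the IMEX-LDG splitting [16, 17] with weight $\omega$, after the auxiliary variables are eliminated. For $\omega=0$ it is the splitting of [10]. The choice $\beta=\omega=0$ is that of [18]. An implicit solve requires cellwise operations and at most one elliptic problem for $\rho$.

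We use four conditions. In them, $c_0$ is a small constant and $p$ is the order of the time integrator.

- **(U)** $\lambda+|\beta-\omega|\le c_0$. Here $\varepsilon\lesssim\sigma_mh$ and $\Delta t$ is arbitrary.
- **(P)** $\kappa\lambda^2\le c_0$. This is $\Delta t\lesssim\sigma_mh^2$, with $\varepsilon$ arbitrary.
- **(K)** $\lambda>1$ and $\lambda(\kappa\lambda)^p\le c_0$. This is $\Delta t\lesssim\varepsilon h(\sigma_mh/\varepsilon)^{1/p}$.
- **(C)** $\lambda>1$ and $\kappa\lambda\le c_0$. This is the hyperbolic condition $\Delta t\lesssim\varepsilon h$.

Except in Theorem 3 and its proof, the positive constants $c_0,c,C$ depend only on the time integrator and on the number $K$ where it appears. The symbol $\simeq$ means equivalence up to such constants.

### 2.3 Runge–Kutta schemes

Set $U_0=U^n$ and $U^{n+1}=U_\ell$, where
$$
U_i=U_0-\kappa\sum_{j=1}^ia_{ij}XU_j-\kappa\sum_{j=0}^{i-1}\tilde a_{ij}YU_j,\qquad1\le i\le\ell. \tag{2.2}
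$$
The coefficients are real, and those not displayed are zero. Assume that $a_{ii}>0$, that $\sum_ja_{ij}=\sum_j\tilde a_{ij}=c_i$, and that $c_\ell=1$.

Let $\mathbf a=(a_{ij})_{i,j\ge1}$, and let $r_i(\mu)$ be the components of $(I+\mu\mathbf a)^{-1}\mathbf1$. Assume $|r_\ell(\mu)|<1$ for $\mu>0$. This class contains the ARS(2,2,2) and ARS(4,4,3) methods [3] used in [16].

**Theorem 1.** *Assume (U), or (P), or (K) together with $\omega\lambda+\|S\|+\|A\|\le K$. Then (2.2) is uniquely solvable, and there is a quadratic form $\mathcal E(U)\simeq\|U\|^2+\kappa|U|^2$ such that*
$$
\mathcal E(U^{n+1})+c\kappa|U^n|^2\le\mathcal E(U^n)\qquad(n\ge0).
$$

### 2.4 Multistep schemes

A multistep method of order $p\ge1$ consists of an extrapolation $\gamma(\zeta)=1-(1-\zeta)^q=\sum\gamma_j\zeta^j$ with $q\ge p$, and a real rational function $\delta(\zeta)=\sum\delta_j\zeta^j$. We require that $\delta$ has no poles in $|\zeta|\le1$ and that
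$$
\delta(e^{-z})=z+O(z^{p+1}),\qquad \delta(\zeta)\notin(-\infty,0]\quad\text{for }|\zeta|\le1,\ \zeta\ne1. \tag{2.3}
$$
IMEX-BDF$p$ has $q=p$ and $\delta=\sum_{j=1}^p(1-\zeta)^j/j$. It satisfies (2.3) for $p\le6$, by its classical $A(\alpha)$-stability and strong zero-stability.

Call the method *dissipative* if $\operatorname{Re}\delta(e^{-i\theta})\ge c|\theta|^q$ for small real $\theta$. BDF2 with $q=4$ is an example, since $\operatorname{Re}\delta(e^{-i\theta})=(1-\cos\theta)^2$. Section 7 gives examples of arbitrarily high order.

We start the scheme with zero history and an impulse:
$$
\sum_{j=0}^n\delta_jU^{n-j}+\kappa XU^n+\kappa Y\sum_{j=1}^n\gamma_jU^{n-j}=
\begin{cases}U_{\rm in},&n=0,\\0,&n\ge1.\end{cases} \tag{2.4}
$$
No starting values are needed. Write $U^n=G_nU_{\rm in}$.

Call the parameters *admissible* if $\omega\lambda\le K$ and either one of (U), (P), (K) holds, or (C) holds and the method is dissipative.

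For example, take a dissipative method with $\beta=\omega=0$, or with $\beta=1$ and the weight $\omega=e^{-\varepsilon/(\sigma_mh)}$ of [17]. Then every $\Delta t$ is admissible when $\varepsilon\le c\sigma_mh$, and $\Delta t\le c\,\varepsilon h$ is admissible for all $\varepsilon$. In these two inequalities $c$ also depends on $C_*$.

**Theorem 2.** *For admissible parameters, (2.4) is uniquely solvable and*
$$
\sup_{n\ge0}\|G_nF\|^2+\kappa\sum_{n\ge0}\mathcal D(G_nF)\le C\|F\|^2\qquad(F\in H). \tag{2.5}
$$
*The same bound holds for $G_n^*$. If $\lambda\le1$, then also*
$$
\|G_n-e^{-n\kappa N}\|\le Cn^{-p}\qquad(n\ge1). \tag{2.6}
$$

The constants do not depend on $\|S\|$, so thick and thin regions may coexist.

Let $\|\cdot\|_m$ denote the norm of $H^m_xL^2_v$.

**Theorem 3 (uniform accuracy).** *Let $\mathsf S$ and $\sigma_a$ be smooth in $x$, and let $m=k+d+4p+10$. Let $\varepsilon,h,\Delta t\in(0,1]$, let the parameters be admissible, and take $U_{\rm in}=\pi f_0$. Then, for $0<t_n=n\Delta t\le t_*$,*
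$$
\|U^n-f(t_n)\|\le C\Big[\Big(\frac{\Delta t}{t_n}\Big)^p+h^{k+1}+\varepsilon^{1/2}h^{k+1/2}\Big]\|f_0\|_m .
$$
*The constant depends on $t_*$, $k$, $d$, $K$, the coefficients, the mesh ratio and the method. It does not depend on $\varepsilon$, $h$, $\Delta t$, $n$ or $f_0$.*

## 3. Two structural lemmas

The following bounds follow directly from (H):
$$
\begin{gathered}
\|(S+\lambda^2)^{-1/2}B\rho\|^2=|J\rho|^2+\lambda^2\|J\rho\|^2\le|\rho|^2,\\
\|S^{-1/2}B\rho\|\le(1+\lambda)|\rho|,\qquad \|A\rho\|\le\lambda|\rho|,\qquad |\rho|\le2\lambda\|\rho\|,\\
\|w\|\le|w|,\qquad \|J\|\le\frac{\lambda}{1+\lambda^2},\qquad |J^*w|\le2\|w\|.
\end{gathered}\tag{3.1}
$$
Define
$$
\mathcal HU=\big(\rho+\tfrac1{10}J^*w,\ w+\tfrac1{10}J\rho\big).
$$
This operator is self-adjoint, with $\|\mathcal H-I\|\le1/20$ and $|\mathcal HU|\le C|U|$. Also put $X_0=X-\Omega$, $Y_0=Y+\Omega$ and $\|U\|_+=|w|+\lambda\|U\|$.

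**Lemma 1.**

(i) $\operatorname{Re}(NU,\mathcal HU)\ge\mathcal D(U)/20$.

(ii) For $Z\in\{X_0,Y_0,N\}$, we have $|(ZU,V)|\le C\min\{(1+\lambda)|U|,\|U\|_+\}\,|V|$.

(iii) $|(\Omega\rho,\phi)|\le\omega(1+\lambda)\min\{(1+\lambda)|\rho|,\lambda\|\rho\|\}\,|\phi|$.

*Proof.* We have $\operatorname{Re}(NU,U)\ge(A\rho,\rho)+|w|^2+\operatorname{Re}(Tw,w)$. By (3.1),
$$
\operatorname{Re}\big[(A\rho-B^*w,J^*w)+(B\rho+(S+T+A)w,J\rho)\big]\ge(B^*J\rho,\rho)-|w|^2-4|\rho||w|.
$$
Add one tenth of this to the first inequality, and use $4|\rho||w|\le\frac12|\rho|^2+8|w|^2$. This proves (i).

For the off-diagonal blocks in (ii), use
$$
|(B\phi,\psi)|\le\min\{|\phi|(|\psi|+\lambda\|\psi\|),\ \lambda\|\phi\||\psi|\}.
$$
The diagonal blocks and (iii) follow from Cauchy–Schwarz and (3.1). ∎

For $0<\theta\le1$, let
$$
\mathcal C_\theta U=(\theta\rho,\tilde w),\qquad\tilde w=w+J\rho.
$$
For small $\lambda$, the variable $\tilde w$ measures the departure from local equilibrium. By (3.1), $\mathcal C_\theta^{\pm1}$ and their adjoints are bounded by $C/\theta$ for both $\|\cdot\|$ and $|\cdot|$. Put $\mathbf S=\operatorname{diag}(0,S)$.

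**Lemma 2.**

(i) The operators $P_1=\mathcal C_1X_0\mathcal C_1^{-1}-\mathbf S$ and $P_2=\mathcal C_1Y_0\mathcal C_1^{-1}$ satisfy $\|P_iu\|\le C\lambda|u|$.

(ii) Let $\lambda\le1$. The operators $Q_1=\mathcal C_\theta X\mathcal C_\theta^{-1}-D$ and $Q_2=\mathcal C_\theta Y\mathcal C_\theta^{-1}$ satisfy
$$
|(Q_iu,u')|\le\eta|u||u'|,\qquad\eta=C(\theta+\lambda/\theta+|\beta-\omega|).
$$
For $\theta=1$ they also satisfy $\|Q_iu\|\le C\lambda|u|$.

*Proof.* Since $B=SJ+\lambda^2J$,
$$
X_0U=(0,S\tilde w)+\big(A\rho-(1-\beta)B^*w,\ \lambda^2J\rho+Aw\big),\qquad Y_0U=(-\beta B^*w,Tw).
$$
The map $\mathcal C_\theta$ fixes $(0,S\tilde w)$, and every other term has norm at most $C\lambda|U|$. This proves (i).

If $\lambda\le1$, then $\|\Omega\rho\|+\|(B^*J+A)\rho\|\le C\lambda|\rho|$. This gives the last assertion of (ii). It also shows that, for $u=\mathcal C_\theta U$, the second components of $Q_iu$ have norm at most $C\lambda|u|/\theta$. The first components are
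$$
\theta\big[(\Omega-\beta B^*J)\rho-(1-\beta)B^*\tilde w\big],\qquad-\theta\big[(\Omega-\beta B^*J)\rho+\beta B^*\tilde w\big].
$$
Now $|(B^*\tilde w,\phi)|\le2|\tilde w||\phi|$. Moreover, $0\le S^{-1}-(S+\lambda^2)^{-1}\le\lambda^2(S+\lambda^2)^{-1}$ gives
$$
|((\Omega-\beta B^*J)\rho,\phi)|\le(|\beta-\omega|+\lambda^2)|\rho||\phi|.
$$
These estimates prove (ii). ∎

Under (U), we can make $\eta$ smaller than any prescribed constant by fixing first $\theta$ and then $c_0$.

## 4. Proof of Theorem 1

For $\mu\ge0$, the entries of $(I+\mu\mathbf a)^{-1}$ are $O((1+\mu)^{-1})$. Since $r_i(0)=1$, $r_\ell'(0)=-1$, and $|r_\ell|<1$ on $(0,\infty]$,
$$
|r_i(\mu)-1|\le\frac{C\mu}{1+\mu},\qquad1-r_\ell(\mu)^2\ge\frac{c\mu}{1+\mu}. \tag{4.1}
$$
Suppose $\Lambda\ge0$ is self-adjoint and $u_i+\Lambda\sum_ja_{ij}u_j=u_0-\kappa F_i$. Then
$$
u_i=r_i(\Lambda)u_0+\varrho_i,\qquad(I+\Lambda)\varrho_i=\kappa\sum_j\varphi_{ij}(\Lambda)F_j, \tag{4.2}
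$$
with bounded real functions $\varphi_{ij}$. Write $\|u\|_\Lambda^2=((I+\Lambda)u,u)$ and $\mathfrak m=\max_{0\le j\le\ell}|u_j|$. In both uses below $\Lambda$ commutes with $D$, so bounded functions of $\Lambda$ are bounded for $|\cdot|$.

### Case (U)

Take $u_j=\mathcal C_\theta U_j$, $\Lambda=\kappa D$ and $F_i=\sum_j(a_{ij}Q_1+\tilde a_{ij}Q_2)u_j$. For $\eta\le1$, the stage operators $I+\kappa a_{ii}(D+Q_1)$ are coercive, hence invertible. By (4.2) and Lemma 2,
$$
|((I+\Lambda)\varrho_i,u')|\le C\eta\kappa\,\mathfrak m|u'|.
$$
Taking $u'=\varrho_i$ gives $|\varrho_i|\le C\eta\mathfrak m$. For small $\eta$ it follows that $\mathfrak m\le C|u_0|$. Expanding $\|r_\ell(\Lambda)u_0+\varrho_\ell\|_\Lambda^2$ and using (4.1), we get
$$
\|u_\ell\|_\Lambda^2\le\|u_0\|_\Lambda^2-(c-C\eta)\kappa|u_0|^2.
$$
So $\mathcal E(U)=\|\mathcal C_\theta U\|_\Lambda^2$ has the required properties.

### Case (P)

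We combine two energies. The first controls the stage increments, and the second supplies the dissipation.

Take $u_j=\mathcal C_1U_j$ and $\Lambda=\kappa\mathbf S$. Since $\kappa\lambda^2\le1$,
$$
\|\mathcal C_1U\|_\Lambda^2\simeq\|U\|^2+\kappa|U|^2\simeq\|U\|^2+\kappa\|U\|_+^2. \tag{4.3}
$$
By Lemma 2(i) and $\|\Omega\|\le\lambda^2$, the form of each transformed stage operator differs from that of $I+a_{ii}\Lambda$ by at most $C\kappa^{1/2}\lambda\|u\|_\Lambda^2$. The stages are therefore solvable.

*First energy.* Let $\Delta_j=U_j-U_0$, with first component $d_j$, and let $b_{ij}=a_{ij}-\tilde a_{ij}$. Because $\sum_{j\ge0}b_{ij}=0$, formula (4.2) applies with
$$
F_i=\sum_j(a_{ij}P_1+\tilde a_{ij}P_2)u_j+\mathcal C_1\Omega\sum_jb_{ij}d_j.
$$
As $\Lambda$ vanishes on $H_0$, we have $\|d_i\|\le\kappa\|F_i\|$. The last term can thus be absorbed, and $\|F_i\|\le C\lambda\mathfrak m$. It follows that
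$$
\|\varrho_i\|_\Lambda\le C\kappa\lambda\mathfrak m,\qquad|\varrho_i|\le C\kappa^{1/2}\lambda\mathfrak m,
$$
and hence $\mathfrak m\le C|U_0|$.

Put $\mathfrak b=\max_j\|u_j-u_0\|_\Lambda$ and $\mathfrak g=\|\Lambda(I+\Lambda)^{-1/2}u_0\|$. By (4.1), $\mathfrak b\le C\mathfrak g+C\kappa\lambda|U_0|$ and
$$
(\Lambda u_\ell,u_\ell)-(\Lambda u_0,u_0)\le-c\mathfrak g^2+2\mathfrak g\|\varrho_\ell\|_\Lambda+\|\varrho_\ell\|_\Lambda^2.
$$
Therefore
$$
(\Lambda u_\ell,u_\ell)-(\Lambda u_0,u_0)\le-c\mathfrak b^2+C\kappa^2\lambda^2|U_0|^2. \tag{4.4}
$$

*Second energy.* Rewrite (2.2) as
$$
\Delta_i+\kappa\Omega\sum_jb_{ij}d_j=-\kappa c_iNU_0+E_i,\qquad E_i=-\kappa\sum_j(a_{ij}X_0+\tilde a_{ij}Y_0)\Delta_j. \tag{4.5}
$$
By (4.3), $\|\Delta_j\|_+\le C\kappa^{-1/2}\mathfrak b$. Lemma 1(ii) then gives $|(E_i,V)|\le C\kappa^{1/2}\mathfrak b|V|$. Since $(1+\lambda)\|w\|\le\|U\|_+$ and $(1+\lambda)\|A\|\le2\lambda^2$, the first component of $E_i$ has norm at most $C\mathfrak e$, where
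$$
\mathfrak e=\kappa^{1/2}\lambda\mathfrak b/(1+\lambda).
$$

Let $\phi$ be the first component of $-\kappa NU_0$. Since $\|\kappa\Omega\|\le c_0$, we can solve the first components of (4.5) to get
$$
d_i=g_i(\kappa\Omega)\phi+O(\mathfrak e).
$$
Here the $g_i$ are real rational functions with $g_i(0)=c_i$. As $g_\ell(0)=1$, we can eliminate $\phi$:
$$
\sum_jb_{\ell j}d_j=\psi(\kappa\Omega)d_\ell+e,\qquad\|e\|\le C\mathfrak e,\qquad\psi=\sum_{j\ge1}b_{\ell j}g_j/g_\ell.
$$
The operator $\Theta=\kappa\Omega\,\psi(\kappa\Omega)$ is self-adjoint, with $\|\Theta\|\le C\kappa\lambda^2$. The last stage becomes
$$
(I+\Theta)\Delta_\ell=-\kappa NU_0+E_\ell-\kappa\Omega e.
$$
Pair this with $\mathcal HU_0$. By Lemma 1(iii) and $\|J\|\le1/\lambda$,
$$
|(\kappa\Omega e,\mathcal HU_0)|+|(\Theta\Delta_\ell,(\mathcal H-I)U_0)|\le C\kappa^{1/2}\mathfrak b|U_0|.
$$
Let $\mathcal E_1(U)=((\mathcal H+\Theta)U,U)\simeq\|U\|^2$. Lemma 1(i), the bound $\|\Delta_\ell\|\le C\mathfrak b$ and Young's inequality give
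$$
\mathcal E_1(U_\ell)-\mathcal E_1(U_0)\le-\tfrac1{20}\kappa|U_0|^2+C\mathfrak b^2.
$$
Add a large fixed multiple $M$ of (4.4), and then take $c_0$ small. By (4.3), the form $\mathcal E(U)=\mathcal E_1(U)+M(\Lambda\mathcal C_1U,\mathcal C_1U)$ has the required properties.

### Case (K)

Now $|V|\le C\|V\|$. By Lemma 1, $|(ZU,V)|\le C\lambda|U||V|$ for $Z=X,Y$, and so $\|ZU\|+|ZU|\le C\lambda|U|$. Every product $Z$ of $j\ge1$ factors from $\{X,Y\}$ thus satisfies $|(ZU,V)|\le(C\lambda)^j|U||V|$.

Since $\kappa\lambda$ is small, (2.2) is solved by a convergent power series in $\kappa X$ and $\kappa Y$. By the order conditions, this series agrees with $e^{-\kappa N}$ through degree $p$. Hence
$$
|(U_\ell-e^{-\kappa N}U_0,V)|\le C(\kappa\lambda)^{p+1}|U_0||V|.
$$
Also $|e^{-tN}U_0-U_0|\le C\kappa\lambda|U_0|$ for $0\le t\le\kappa$. Take $\mathcal E(U)=(\mathcal HU,U)$ and integrate Lemma 1(i) along $e^{-tN}U_0$. This gives
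$$
\mathcal E(U_\ell)-\mathcal E(U_0)\le-\kappa\big(c-C\lambda(\kappa\lambda)^p\big)|U_0|^2.
$$
Finally $\mathcal E(U)\simeq\|U\|^2+\kappa|U|^2$, because $\kappa\le1$. ∎

## 5. Proof of Theorem 2

### 5.1 Symbols and contours

Write $s=\xi+iy$ and $z=\kappa s$. Define $\delta_\kappa=\delta(e^{-z})/\kappa$, $e_\kappa=(1-e^{-z})^q$, and
$$
R(s)=(s+N)^{-1},\qquad G(s)=(\delta_\kappa+N-e_\kappa Y)^{-1},\qquad E(s)=s-\delta_\kappa+e_\kappa Y.
$$
Thus $G^{-1}=R^{-1}-E$. For a small fixed $\alpha\in(0,1]$, let
$$
\mathbb S=\{s\ne0:\operatorname{Re}s\ge-\alpha|\operatorname{Im}s|\},\quad\Sigma=\{z\in\mathbb S:|\operatorname{Im}z|\le\pi\},\quad\Sigma_1=\{z\in\Sigma:\operatorname{Re}z\le1\}.
$$
Then
$$
|\delta(e^{-z})+\mu|\ge c\big(\min(|z|,1)+\mu\big)\qquad(z\in\Sigma,\ \mu\ge0). \tag{5.1}
$$
Near $z=0$ this follows from consistency. Elsewhere it follows from (2.3) and compactness, if $\alpha$ is small. On $\Sigma_1$ we also have
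$$
|\delta_\kappa-s|\le C|z|^p|s|,\qquad|e_\kappa|\le C|z|^p. \tag{5.2}
$$

For $t=n\kappa$ and $\xi>0$, put
$$
\mathcal I_n[F]=\frac1{2\pi}\int_{-\pi/\kappa}^{\pi/\kappa}e^{st}F(s)\,dy,\qquad\Gamma_t=\{1/t-\alpha|y|+iy:y\in\mathbb R\}.
$$

**Lemma 3** (cf. [13]). *Let $F^0$ be holomorphic on $\mathbb S$. Let $F$ be a function of $e^{-\kappa s}$ that is holomorphic for $\kappa s\in\Sigma$. Suppose that on $\Gamma_t$ we have $\|F^0\|\le M/|s|$, and $\|F-F^0\|\le M|\kappa s|^p/|s|$ for $|y|\le\pi/\kappa$. Then, for $n\ge1$,*
$$
\Big\|\mathcal I_n[F]-\frac1{2\pi i}\int_{\Gamma_t}e^{st}F^0\,ds\Big\|\le CMn^{-p}.
$$

*Proof.* Move the segment to $\Gamma_t\cap\{|y|\le\pi/\kappa\}$. The horizontal connecting pieces cancel by periodicity. On the rest of $\Gamma_t$ we have $|\kappa s|\ge\pi$. The difference is therefore at most
$$
CM\kappa^p\int_{\mathbb R}e^{-\alpha|y|t}(1/t+|y|)^{p-1}dy\le CM(\kappa/t)^p.\qquad∎
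$$

We will show that $G$ exists for all $\zeta=e^{-z}$ in the open unit disk, including $\zeta=0$. Then (2.4) is solvable, $G(s)=\kappa\sum_nG_ne^{-sn\kappa}$, and $G_n=\mathcal I_n[G]$.

Put $\mathcal D_\xi(U)=\xi\|U\|^2+\mathcal D(U)$. We will also prove, for $G$ and for $G^*$, that
$$
\int_{-\pi/\kappa}^{\pi/\kappa}\mathcal D_\xi(G(s)F)\,dy\le C\|F\|^2\qquad(0<\xi\le1/\kappa). \tag{5.3}
$$
Parseval's identity and the limit $\xi\downarrow0$ then bound the sum in (2.5).

By Lemma 1(i) and Plancherel's theorem,
$$
\int_{\mathbb R}\mathcal D_\xi(R(s)F)\,dy\le C\|F\|^2. \tag{5.4}
$$
The same holds for $R^*$. Indeed, $N^*$ has the form (2.1) with $(B,T)$ replaced by $(-B,T^*)$, and this replacement leaves $|\cdot|$ and $\mathcal D$ unchanged.

### 5.2 The case $\lambda\le1$

Here (U) or (P) holds. Let $[U]_s^2=|s|\|U\|^2+|U|^2$, and let $[\cdot]_s^*$ be the dual norm.

By Lemma 1, $(NU,\mathcal HU)$ has real part at least $|U|^2/20$ and modulus at most $C|U|^2$. For small $\alpha$ it follows that
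$$
|((s+N)U,\mathcal HU)|\ge c[U]_s^2\qquad(s\in\mathbb S).
$$
The Lax–Milgram lemma gives $[RF]_s\le C[F]_s^*$. By Lemma 1 and (5.2),
$$
[EU]_s^*\le C|z|^p[U]_s\qquad(z\in\Sigma_1).
$$
A Neumann series now gives $[GF]_s\le C[F]^*_s$ for $z\in\Sigma$ with $|z|\le r$, where $r>0$ is a small fixed number.

For $z\in\Sigma$ with $|z|\ge r$, and for $\zeta=0$, write
$$
\mathcal C_\theta G^{-1}\mathcal C_\theta^{-1}=\delta_\kappa+D+Q_1+\gamma Q_2.
$$
By (5.1), $(\delta_\kappa+D)^{-1}$ is uniformly bounded from $[\cdot]^*_{1/\kappa}$ to $[\cdot]_{1/\kappa}$. In the opposite direction, Lemma 2(ii) bounds $Q_1+\gamma Q_2$ by $C\eta$ under (U). Under (P) we take $\theta=1$ and get the bound $C\kappa^{1/2}\lambda$. In either case a Neumann series gives $[GF]_{1/\kappa}\le C[F]^*_{1/\kappa}$. In particular $\|G_0\|\le C$.

Thus $G$ exists for $z\in\Sigma$, and $[GF]_s\le C[F]_s^*$ on $\Sigma_1$. From $G-R=GER$,
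$$
[(G-R)F]_s\le C|z|^p[F]_s^*\le C|z|^p|s|^{-1/2}\|F\|. \tag{5.5}
$$
By duality, the same holds for the adjoints.

It follows that $\|G-R\|\le C|z|^p/|s|$. Since also $\|R\|\le C/|s|$, Lemma 3 gives (2.6). As $e^{-tN}$ is a contraction, $\|G_n\|\le C$. Finally, (5.5) gives $\mathcal D_\xi((G-R)F)\le C\kappa\|F\|^2$, so (5.3) follows from (5.4).

### 5.3 The case $\lambda>1$

Here (P) implies (K), so we consider (K) and (C). In both cases $\kappa\lambda$ is small. Since $\omega\lambda\le K$,
$$
\|N-\mathbf S\|+\|Y\|\le C\lambda,\qquad|(NU,V)|+|(YU,V)|\le C\lambda|U||V|. \tag{5.6}
$$
The argument below uses only (5.6) and Lemma 1(i), so it also applies to the adjoints. Fix $L$ large, and then choose $c_0$ so that $L\kappa\lambda$ is small. We work in the region $\xi>0$, $|y|\le\pi/\kappa$.

*High frequencies: $|s|\ge L\lambda$.* By (5.1), Neumann series around $s+\mathbf S$ and $\delta_\kappa+\mathbf S$ give
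$$
\|R\|\le C/|s|,\qquad\|G\|\le C/\min(|s|,1/\kappa). \tag{5.7}
$$
This includes $\zeta=0$, so $\|G_0\|\le C$. For $\xi\le1/\kappa$, the vector $W=(G-R)F$ solves $(s+N)W=EGF$, and $\|EGF\|\le C|z|\|F\|$. Hence $\|W\|\le C\kappa\|F\|$. Pairing the equation with $\mathcal HW$ gives $\mathcal D_\xi(W)\le C\kappa\|F\|^2$. Together with (5.4), this bounds the high-frequency part of (5.3).

*Low frequencies: $|s|\le L\lambda$.* We claim that $F=(\delta_\kappa+N-e_\kappa Y)U$ implies
$$
c\,\mathcal D_\xi(U)\le\operatorname{Re}(F,\mathcal HU)+C\kappa\|F\|^2. \tag{5.8}
$$

Suppose first that (K) holds. Pair the equation with $U$ and use $|\delta_\kappa|\simeq|s|$, (5.6) and Young's inequality. This gives
$$
|s|\|U\|^2\le C\|F\|^2/|s|+C\lambda|U|^2.
$$
Therefore
$$
|(EU,\mathcal HU)|\le C|z|^p\big(|s|\|U\|^2+\lambda|U|^2\big)\le C\kappa\|F\|^2+CL^pc_0|U|^2.
$$
Since $(s+N)U=F+EU$, Lemma 1(i) gives (5.8).

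Suppose instead that (C) holds and the method is dissipative. The derivative of $\delta(e^{-z})$ is close to $1$ for small $z$. Hence
$$
\operatorname{Re}\delta_\kappa\ge c\big(\xi+|z|^q/\kappa\big).
$$
On the other hand, $|e_\kappa(YU,\mathcal HU)|\le C\lambda|z|^q\|U\|^2$. This term is absorbed when $\kappa\lambda$ is small, and (5.8) follows again.

By (5.8), the operator $\delta_\kappa+N-e_\kappa Y$ and its adjoint are bounded below. So $G$ exists.

Now integrate (5.8), with $U=G(s)F$, over the chord $\{\operatorname{Re}s=\xi,\ |s|\le L\lambda\}$. By Cauchy's theorem, the integral of $G$ over the chord equals its integral over the right-hand arc of $|s|=L\lambda$. By (5.7), that integral has norm at most $C$. The last term of (5.8) contributes at most $CL\kappa\lambda\|F\|^2$. This completes the proof of (5.3).

*Boundedness of $G_n$.* Let $n\ge1$, $t=n\kappa$ and $\xi=1/t$. Integration by parts gives
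$$
tG_n=\mathcal I_n\big[G(\delta_\kappa'-e_\kappa'Y)G\big],\qquad\|\delta_\kappa'-e_\kappa'Y\|\le C(1+\kappa\lambda).
$$
By Cauchy–Schwarz and (5.3),
$$
t|(G_nF,V)|\le C\int\|GF\|\,\|G^*V\|\,dy\le Ct\|F\|\|V\|.
$$
This proves Theorem 2. ∎

## 6. Proof of Theorem 3

A direct truncation-error argument fails, because $\partial_t^jf$ has size $\varepsilon^{-2j}$ in the initial layer. We instead split the Laplace transform of $f$ into two parts. The first is holomorphic in a sector and is treated by Lemma 3. The second decays rapidly in $s$, uniformly in $\varepsilon$, and is treated by stability.

We return to physical time and write $\tau=\Delta t$. To lighten notation we take $\sigma_m=1$, since other values change only the constants. The quantities $\delta_\tau$, $e_\tau$ and $\mathcal I_n$ are defined as before, with $\tau$ in place of $\kappa$ and with $\xi=1$. Normalize $\|f_0\|_m=1$, and put
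$$
m_*=k+d+2,\qquad\eta_h=h^{k+1}+\varepsilon^{1/2}h^{k+1/2}.
$$

### 6.1 Continuous estimates

Extend $\mathsf S$ by zero on the macroscopic part. Equation (1.1) reads $f'+\mathsf Nf=0$, where
$$
\mathsf N=\varepsilon^{-2}\mathsf S+\mathsf K,\qquad\mathsf K=\varepsilon^{-1}v\cdot\nabla+\sigma_a.
$$
The continuous explicit operator is
$$
\mathsf YU=\Big(\beta\varepsilon^{-1}\operatorname{div}\langle vw\rangle+\omega\operatorname{div}\langle v\,\mathsf S^{-1}(v\cdot\nabla\rho)\rangle,\ \ \varepsilon^{-1}(I-\langle\cdot\rangle)v\cdot\nabla w\Big).
$$
Define the weighted norms
$$
\begin{aligned}
[U]_{s,r}&=\big(|s|\|\rho\|_r^2+(|s|+\varepsilon^{-2})\|w\|_r^2\big)^{1/2},\\
[U]^*_{s,r}&=\big(|s|^{-1}\|\rho\|_r^2+(|s|+\varepsilon^{-2})^{-1}\|w\|_r^2\big)^{1/2}.
\end{aligned}
$$
All estimates below are for $s\in\mathbb S$ with $|s|\ge\min(1,1/(2t_*))$. This set contains the line $\operatorname{Re}s=1$ and the contours $\Gamma_t$ for $t\le t_*$. In estimates involving $\tau$, we also require $\tau s\in\Sigma_1$.

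First,
$$
[\mathsf KU]^*_{s,r}+[\mathsf YU]^*_{s,r}\le C|s|^{-1/2}[U]_{s,r+2}. \tag{6.1}
$$
Indeed, because $\langle v\rangle=0$, the macroscopic components have $H^r$ norm at most $C(\varepsilon^{-1}\|w\|_{r+1}+\|\rho\|_{r+2})\le C[U]_{s,r+2}$. The microscopic components have norm at most $C\varepsilon^{-1}\|U\|_{r+1}$, and their weight is at most $\varepsilon$.

Second, for $\mu=s$ or $\mu=\delta_\tau(s)$,
$$
[(\mu+\varepsilon^{-2}\mathsf S)^{-1}F]_{s,r}\le C[F]^*_{s,r}. \tag{6.2}
$$
On the macroscopic part this follows from $|\mu|\simeq|s|$. On mean-zero functions, the spectral theorem and (5.1) bound $(\mu+\varepsilon^{-2}\mathsf S(x))^{-1}$ by $C/(|s|+\varepsilon^{-2})$. Differentiating the inverse shows that its $x$-derivatives obey the same bound.

Third,
$$
[(s+\mathsf N)^{-1}F]_{1,r}\le C[F]^*_{1,r}\qquad(\operatorname{Re}s=1). \tag{6.3}
$$
For $r=0$ this is the energy estimate, since $v\cdot\nabla$ is skew-adjoint. The commutator of $\mathsf N$ with a derivative of order $r$ is uniformly bounded from $[\cdot]_{1,r-1}$ to $[\cdot]^*_{1,0}$. The general case follows by induction, with differentiation justified by difference quotients.

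### 6.2 Spatial consistency

Put $\mathsf N_h=\varepsilon^{-2}N$, $\mathsf Y_h=\varepsilon^{-2}Y$ and
$$
|||\Psi|||^2=\|\Psi\|^2+\varepsilon^{-2}\mathcal D(\Psi)\ \ge\ [\Psi]_{1,0}^2.
$$

Let $P^\pm$ be the one-dimensional Gauss–Radau projections. They preserve cell moments up to degree $k-1$ and satisfy $(P^\pm u)^\pm=u$ at the nodes. By definition, $\partial^\pm P^\pm u=\pi u'$. Let $\mathcal P^\pm$ be their tensor products, as in [4].

The maps $P^\pm$ are uniformly bounded from $H^1$ to $L^2$. On $H^{k+1}$ they have $L^2$ error $O(h^{k+1})$ and jumps of $\ell^2$ size $O(h^{k+1/2})$. Applying these bounds one variable at a time gives
$$
\begin{gathered}
\|\mathcal P^\pm u-u\|+h^{1/2}\|\mathcal J_i^{1/2}\mathcal P^\pm u\|\le Ch^{k+1}\|u\|_{k+d},\\
\|\partial_i^\pm\mathcal P^\pm u-\partial_iu\|\le Ch^{k+1}\|u\|_{k+d+1}.
\end{gathered}\tag{6.4}
$$
For the second line, note that $\partial_i^\pm\mathcal P^\pm u$ is $\partial_iu$ projected by $\pi$ in $x_i$ and by $P^\pm$ in the other variables. Set $\mathcal PU=(\mathcal P^+\rho,\mathcal P^-w)$.

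**Lemma 4.** *For $(\mathsf Z,\mathsf Z_h)=(\mathsf N,\mathsf N_h)$ or $(\mathsf Y,\mathsf Y_h)$, and all $\Psi=(\phi,\psi)\in H$,*
$$
|((\mathsf Z_h\mathcal P-\mathcal P\mathsf Z)U,\Psi)|\le C\eta_h[U]_{1,m_*}|||\Psi|||.
$$

*Proof.* We have $[\mathsf ZU]^*_{1,k+d}\le C[U]_{1,m_*}$. By (6.4), we may therefore replace $\mathcal P\mathsf ZU$ by $\mathsf ZU$.

Write $\partial_i^{\rm up}=\partial_i^--\mathbf1_{v_i<0}\mathcal J_i$. By (6.4), all contributions except those of $\mathcal J_i$ and $\Omega$ are bounded by
$$
Ch^{k+1}\big(\|\rho\|_{m_*}+\varepsilon^{-1}\|w\|_{m_*}\big)\big(\|\phi\|+\varepsilon^{-1}\|\psi\|\big).
$$
For the jump terms, use $\operatorname{Re}(T\psi,\psi)=\frac\varepsilon2\sum_i(|v_i|\mathcal J_i\psi,\psi)$ and Cauchy–Schwarz. Their contribution is at most
$$
C\varepsilon^{-1}h^{k+1/2}\|w\|_{m_*}\,\varepsilon^{1/2}|||\Psi|||.
$$

For the $\Omega$ term, let $g=\mathsf S^{-1}(v\cdot\nabla\rho)$ and $e=\varepsilon^{-1}S^{-1}B\mathcal P^+\rho-\mathcal P^-g$. By (6.4),
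$$
\|Se\|+\|\varepsilon^{-1}B^*\mathcal P^-g+\operatorname{div}\langle vg\rangle\|\le Ch^{k+1}\|\rho\|_{m_*}.
$$
It remains to bound $\omega\varepsilon^{-1}|(e,B\phi)|$. By (3.1), this is at most $\omega(1+\lambda)\|Se\|\,\varepsilon^{-1}|\phi|$, and $\omega(1+\lambda)\le1+K$. ∎

### 6.3 Splitting the solution

Let $M=2p+4$, so that $m-2M=m_*$. Starting from $F_0=F_0^\tau=f_0$, define
$$
\begin{aligned}
W_j&=(s+\varepsilon^{-2}\mathsf S)^{-1}F_j,&F_{j+1}&=-\mathsf KW_j,\\
W_j^\tau&=(\delta_\tau+\varepsilon^{-2}\mathsf S)^{-1}F_j^\tau,&F^\tau_{j+1}&=-(\mathsf K-e_\tau\mathsf Y)W_j^\tau.
\end{aligned}
$$
By induction, for $j\le M$ and $r=m-2j$,
$$
\begin{aligned}
[F_j]^*_{s,r}+[W_j]_{s,r}&\le C|s|^{-(j+1)/2},\\
[F_j^\tau-F_j]^*_{s,r}+[W_j^\tau-W_j]_{s,r}&\le C|\tau s|^p|s|^{-(j+1)/2}.
\end{aligned}\tag{6.5}
$$
The first line follows from (6.1) and (6.2). The second also uses (5.2), the resolvent identity, and the inequality $|s|[U]^*_{s,r}\le[U]_{s,r}$. Each iteration thus gains a factor $|s|^{-1/2}$ and loses no power of $\varepsilon$.

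Let $W=\sum_{j<M}W_j$ and $W^\tau=\sum_{j<M}W_j^\tau$. By telescoping,
$$
(s+\mathsf N)W=f_0-F_M,\qquad(\delta_\tau+\mathsf N-e_\tau\mathsf Y)W^\tau=f_0-F_M^\tau.
$$
The Laplace transform of $f$ is therefore $W+Z$, where $Z=(s+\mathsf N)^{-1}F_M$.

On $\operatorname{Re}s=1$ we have $[\cdot]_{1,r}\le[\cdot]_{s,r}$ and $[\cdot]^*_{1,r}\le|s|^{1/2}[\cdot]^*_{s,r}$. So (6.3) and (6.5) give
$$
[Z]_{1,m_*}\le C|s|^{-p-2}. \tag{6.6}
$$
The function $W$ is holomorphic on $\mathbb S$, with $\|W\|_{m_*}\le C/|s|$ in the range considered. Laplace inversion gives
$$
f(t)=\frac1{2\pi i}\int_{\Gamma_t}e^{st}W\,ds+\frac1{2\pi i}\int_{\operatorname{Re}s=1}e^{st}Z\,ds.
$$
In particular, $\|f(t)\|_{m_*}\le C$ for $0<t\le t_*$.

Now set $\Phi=W^\tau+Z$. By (6.5), Lemma 3 applies to the pair $W^\tau,W$ in the norm $\|\cdot\|_{m_*}$. By (6.6), the part $|y|>\pi/\tau$ of the integral of $Z$ is $O(\tau^{p+1})$. Since $\tau\le t_*/n$,
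$$
\|\mathcal I_n[\Phi]-f(t_n)\|_{m_*}\le Cn^{-p}. \tag{6.7}
$$

### 6.4 Comparison with the numerical solution

Let $s=1+iy$ with $|y|\le\pi/\tau$. Then
$$
(\delta_\tau+\mathsf N-e_\tau\mathsf Y)\Phi=f_0+\mathsf r,\qquad\mathsf r=F_M-F_M^\tau+(\delta_\tau-s-e_\tau\mathsf Y)Z.
$$
By (5.2), (6.1), (6.5) and (6.6),
$$
[\mathsf r]^*_{1,k+d}\le C\tau^p/|s|.
$$
Estimating $W_0^\tau$ directly, and the other terms by (6.5) and (6.6), we also get
$$
[\Phi]_{1,m_*}\le\frac C{|s|}+\frac{C\varepsilon^{-1}}{|s|+\varepsilon^{-2}}.
$$
The right-hand side is bounded in $L^2(dy)$, uniformly in $\varepsilon$.

By Lemma 4 and (6.4),
$$
(\delta_\tau+\mathsf N_h-e_\tau\mathsf Y_h)\mathcal P\Phi=\mathcal Pf_0+\mathsf r_h,
$$
where
$$
|(\mathsf r_h,\Psi)|\le b(y)|||\Psi|||,\qquad\|b\|_{L^2(dy)}\le C(\tau^p+\eta_h).
$$
The inverse of the operator on the left is $\mathsf G(s)=\tau\sum_nG_ne^{-sn\tau}$. Since $\kappa=\tau/\varepsilon^2$, Parseval's identity and Theorem 2 for $G_n^*$ give
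$$
\int_{-\pi/\tau}^{\pi/\tau}|||\mathsf G^*\Psi|||^2dy=2\pi\tau\sum_ne^{-2n\tau}|||G_n^*\Psi|||^2\le C\|\Psi\|^2.
$$
By duality and Cauchy–Schwarz,
$$
\|\mathcal P\mathcal I_n[\Phi]-G_n\mathcal Pf_0\|=\|\mathcal I_n[\mathsf G\mathsf r_h]\|\le Ce^{t_*}(\tau^p+\eta_h). \tag{6.8}
$$
Finally, (6.4) and Theorem 2 give
$$
\|G_n(\pi-\mathcal P)f_0\|+\|\mathcal Pf(t_n)-f(t_n)\|\le Ch^{k+1}.
$$
Combining this with (6.7) and (6.8) proves Theorem 3. ∎

## 7. Complements

**Dissipative methods of arbitrarily high order.** Let $q\ge2$ be even, and put $\chi=1-\zeta$. For $M>0$ define
$$
\delta=\chi\Big\{1+P(\chi)\Big[1-\Big(\frac{M\chi}{1+M\chi}\Big)^q\Big]\Big\},\qquad P(\chi)=\sum_{j=2}^q\frac{\chi^{j-1}}j+(-1)^{q/2}\chi^{q-1}.
$$
The only possible pole is at $\zeta=1+1/M$. For $|\zeta|\le1$ we have $\operatorname{Re}\chi\ge0$ and $|P(\chi)|\le C_q|\chi|$, and the square bracket has modulus at most $q/|1+M\chi|$.

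For large $M$, the expression in braces is thus within $1/2$ of $1$. Hence $\delta\ne0$ and $|\arg\delta|\le2\pi/3$ for $\zeta\ne1$. Moreover,
$$
\delta(e^{-z})=z+(-1)^{q/2}z^q+O(z^{q+1}).
$$
So (2.3) holds with $p=q-1$, and $\operatorname{Re}\delta(e^{-i\theta})=\theta^q+O(|\theta|^{q+1})$. The method is dissipative. Clearing the denominator turns (2.4) into a recurrence with finitely many steps.

**Dissipativity cannot be dropped from (C).** Take $H_0=H_1=\mathbb C$, $B=\lambda$, $S=1$, $T=A=0$ and $\beta=\omega=0$. This is one Fourier mode of the telegraph equation. The eigenvalues of $N$ are $\mu=\frac12\pm i\sqrt{\lambda^2-1/4}$.

For BDF3, $\delta(e^{-z})=z-z^4/4+O(z^5)$. The scheme therefore has an amplification factor $e^z$ with
$$
z=-\kappa\mu+(\kappa\mu)^4/4+O((\kappa\lambda)^5).
$$
Fix $\lambda(\kappa\lambda)^3=b>2$ and let $\lambda\to\infty$. Then $\kappa\lambda\to0$, but $\operatorname{Re}z=\kappa(b/4-1/2+o(1))>0$. Within the class (H), condition (K) is thus sharp for standard IMEX-BDF3, up to its constant.

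**Conventional starting values.** If a BDF scheme is started from prescribed values $U^j$, these enter (2.4) as finitely many sources, which are combinations of $U^j$ and $\kappa YU^j$. For $\lambda>1$ we have $\|\kappa Y\|\le C$. For $\lambda\le1$, Lemma 1 and (2.5) for $G_n^*$ give $\|G_n\kappa YU\|\le C\kappa^{1/2}|U|$. So the conventional scheme is also stable for admissible parameters:
$$
\|U^n\|\le C\max_j\big(\|U^j\|+\kappa^{1/2}|U^j|\big).
$$
The start-up does matter for accuracy. With $\beta=1$, even exact starting values introduce a multiple of $\Delta t\,\varepsilon^{-1}\operatorname{div}\langle vf_0\rangle$, which is unbounded as $\varepsilon\to0$ for general data. The start-up (2.4) avoids this.

**Scope.** The results concern linear problems with periodic boundary conditions. The thresholds $c_0$ and the regularity index $m$ are not optimized. For Runge–Kutta schemes we prove stability, but we claim neither a hyperbolic CFL condition nor uniform full order.
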